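\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\first}[1]{\mathtt{first}(#1)}
\newcommand{\lp}[1]{\mathtt{lp}(#1)}
\newcommand{\rp}[1]{\mathtt{rp}(#1)}

\title{Unrolling Normal Helly Circular-Arc Graphs:\\
  A Short Proof of Their Characterization and Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Normal Helly circular-arc graphs are the graphs that can be
  represented by arcs so that covering the circle takes at least four
  of them.  Cao, Grippo, and Safe [Discrete Appl.\ Math.\ 2017] listed
  the minimal forbidden induced subgraphs of this class, and gave a
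  linear-time algorithm that returns either a model or a subgraph from
  the list.  We give one short proof of both results, using only
  standard results on interval graphs.  The graph is unrolled along an
  arbitrary hole into an infinite periodic graph.  A single argument
  with translates in this graph replaces the main case analyses of the
  earlier proofs.
\end{abstract}

\noindent{\small\emph{Keywords}: (normal, Helly) circular-arc models,
  forbidden induced subgraphs, covering graphs, interval orderings,
  certifying algorithms.}

\section{Introduction}

Graphs are simple and undirected, and they are finite except for the
auxiliary graph $\tG$ below.  A graph \emph{contains} another if it
has an induced subgraph isomorphic to it.  A \emph{hole} is an induced
cycle on four or more vertices, and a graph without holes is
\emph{chordal}.  A \emph{circular-arc model} of a graph assigns a
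closed arc of a circle to each vertex, so that two vertices are
adjacent exactly when their arcs meet.  \emph{Interval models} and
\emph{interval graphs} are defined in the same way on the line.  A
circular-arc model is \emph{normal and Helly} if no set of at most
three arcs covers the circle; see \cite{mckee,lss} for the origin of
the name.  The graphs with such a model are the \emph{normal Helly
  circular-arc graphs}.  They include the interval graphs.

Lekkerkerker and Boland \cite{lb} determined the minimal non-interval
graphs.  Besides the holes they are the following chordal graphs,
which we call \emph{LB graphs}.  Each has only the edges mentioned.
\begin{itemize}
\item The \emph{long claw}: three paths of length two, its
  \emph{legs}, with a common end $c$.
\item The \emph{whipping top}: a path $b_0\cdots b_4$, a vertex $c$
  adjacent to $b_0,\dots,b_4$, and a vertex $s$ adjacent to $b_2$.
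\item A \dag: a path $b_0\cdots b_{d+1}$ with $d\ge2$, a vertex $c$
  adjacent to $b_1,\dots,b_d$, and a vertex $s$ adjacent to $c$.  For
  $d=2$ this is the \emph{net}.
\item A \ddag: a path $b_0\cdots b_{d+1}$ with $d\ge1$ and a triangle
  $aa'c$, where $a$ is adjacent to $b_0,\dots,b_d$ and $a'$ is
  adjacent to $b_1,\dots,b_{d+1}$.
\end{itemize}
Their theorem and its algorithmic form are the only results that we
use without proof.  (See also \cite{clw} for a recent algorithm.)

\begin{theorem}[\cite{lb}; \cite{ty,lm,bl}]\label{thm:interval}
  The minimal non-interval graphs are the holes and the LB graphs.  In
  linear time one can find a hole in a non-chordal graph, an LB graph
  in a chordal non-interval graph, and an interval model, with sorted
  endpoints, of an interval graph.
\end{theorem}

Lin, Soulignac, and Szwarcfiter \cite{lss} asked for the corresponding
list for normal Helly circular-arc graphs, and for a direct
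recognition algorithm.  The list was found by Grippo and Safe
\cite{gs}, and Cao, Grippo, and Safe \cite{cgs} answered both
questions together.  A \emph{$C^*$} is a hole plus an isolated vertex,
and a \emph{wheel} is a hole plus a vertex adjacent to all of it.  Let
$\theta(p,q,r)$ consist of two vertices joined by three internally
disjoint paths of lengths $p,q,r$.  Six small graphs are also needed.
Four of them are
\[
  K_{2,3}=\theta(2,2,2),\quad \text{twin-}C_5=\theta(2,2,3),\quad
  \text{FIS-2}=\theta(2,3,3),\quad \text{domino}=\theta(1,3,3).
\]
The others are $\overline{C_6}$, two triangles joined by a perfect
matching, and FIS-1, a hole $h_0h_1h_2h_3h_4$ plus a vertex adjacent
to $h_0$, $h_2$, and $h_3$.  An \emph{obstruction} is a $C^*$, a
wheel, an LB graph, or one of these six graphs.  We give a new proof
of the two main results of \cite{cgs}.

\begin{theorem}\label{thm:characterization}
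  The normal Helly circular-arc graphs are exactly the graphs that
  contain no obstruction.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
  For a graph $G$ with $n$ vertices and $m$ edges, $O(n+m)$ time
  suffices to produce a normal and Helly circular-arc model of $G$ or
  an obstruction contained in $G$.
\end{theorem}

Let us first check that no obstruction has a normal and Helly model.
If the arcs of such a model cover the circle, then a minimal cover has
at least four arcs and represents a hole.  This excludes the LB
graphs, which are chordal and have no interval model.  The arcs of any
hole $H$ do cover the circle, because $H$ is not an interval graph.
Hence the neighbors on $H$ of a vertex outside $H$ induce a nonempty
connected graph, which excludes $C^*$, $K_{2,3}$, twin-$C_5$, FIS-1,
and FIS-2.  Also, two adjacent vertices outside $H$ have a common
neighbor on $H$, which excludes the domino and $\overline{C_6}$.  In a
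model of a wheel, the circle is covered by the arc of the hub and the
two arcs that reach farthest beyond its ends.

The obstructions are also minimal.  Deleting a vertex from one leaves
an interval graph, a hole, or a hole plus a vertex with one neighbor
or two consecutive neighbors on it, and all of these have normal and
Helly models.  So the algorithm of Theorem~\ref{thm:algorithm} returns
a minimal forbidden induced subgraph whenever it rejects, and
Theorem~\ref{thm:algorithm} implies
Theorem~\ref{thm:characterization}.  A reader who wants only
Theorem~\ref{thm:characterization} may skip all remarks on running
time, and then needs only the first sentence of
Theorem~\ref{thm:interval}.

We know of two earlier proofs of Theorem~\ref{thm:characterization}.
The one in \cite{gs} assembles a model from pieces placed around a
hole.  It takes seventeen claims, and it relies on characterizations
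of end vertices and of left-right pairs in interval graphs and on the
partial list of \cite{lss}.  The one in \cite{cgs}, following an idea
of Cao \cite{cao}, cuts the graph open at a vertex of a specially
chosen hole.  It attaches a copy of the closed neighborhood of that
vertex at each end, and adds one extra vertex.  Most of the work is to
turn a non-interval subgraph of the result into an obstruction in $G$.
The cases depend on the type of the subgraph, on the edges that it
gains in $G$, and on whether it uses the extra vertex.

We keep the reduction to interval graphs, but we unroll $G$ instead of
cutting it.  Any hole will do.  The result is an infinite graph $\tG$
with a shift automorphism, of which we inspect a finite part $W$, the
\emph{window}.  Both are defined in Section~\ref{sec:recognition}.  An
interval model of $W$ yields a periodic model of $\tG$, which rolls up
to a model of $G$.  The other outcome is handled by the following
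theorem.

\begin{theorem}\label{thm:negative}
  If the window $W$ is not an interval graph, then an obstruction in
  $G$ can be found in $O(n+m)$ time.
\end{theorem}

This is where the shift saves work.  Suppose that an LB graph in $\tG$
does not map to a copy of itself in $G$.  Then it touches one of its
own translates, and a look at three translates shows that $G$ contains
a wheel or a $C^*$.  We never have to determine which edges it gains
in $G$.  The six small graphs occur in just one lemma.

Several ingredients are not new.  The facts about holes in
Lemmas~\ref{lem:paths} and~\ref{lem:close}, which we prove afresh, and
the notion of a bad pair come from \cite{cgs}.  The single-vertex case
of Lemma~\ref{lem:paths} follows an argument of \cite{bdgs,gs}.
Interval orderings are from \cite{rr}.  Covering graphs were used by
Abrishami, Knappe, and Kobler \cite{akk}, who showed that a graph is
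wheel-free exactly when its $3$-local cover is chordal;
Lemma~\ref{lem:hole} is an elementary counterpart for $\tG$.  Closest
in spirit is the work of Abrishami et al.\ \cite{aabkn}.  For $r\ge4$,
they relate interval $r$-local covers to models in which no $r$ arcs
cover the circle, and they too use that LB graphs have radius two.
They obtain their models by quoting
Theorem~\ref{thm:characterization}.

\section{The recognition algorithm}\label{sec:recognition}

We write $u\sim v$ for adjacency, and $N[v]$ and $N[U]$ for the closed
neighborhoods of a vertex and of a vertex set.  An induced subgraph is
identified with its vertex set.  Theorem~\ref{thm:interval} deals with
chordal graphs, so let $H=h_0h_1\cdots h_{\ell-1}$ be a hole of $G$.
We define $h_i$ for all integers $i$ by reading the index modulo
$\ell$.  For a vertex $v$ of $G$, let $H_v$ be the subgraph of $H$
induced by $N[v]\cap H$.

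\begin{lemma}\label{lem:paths}
  In $O(n+m)$ time we can find an obstruction in $G$ or confirm that
  \begin{enumerate}
  \item[(i)] $H_v$ is a path for every vertex $v$; and
  \item[(ii)] $H_u$ and $H_v$ share a vertex for every edge $uv$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  One scan of the neighbors of $v$ tests (i) and finds the ends of
  $H_v$.  After that, (ii) takes constant time per edge.  If some
  $H_v$ is empty or is all of $H$, we have a $C^*$ or a wheel.  Two
  other failures are possible.  For each we define a clique $Q$
  outside $H$ and two edge-disjoint subpaths $P_1,P_2$ of $H$, whose
  inner vertices have no neighbor in $Q$.

  (a) \emph{Some $H_v$ is disconnected.}  Then $v\notin H$.  Let
  $Q=\{v\}$, and let $P_1,P_2$ be two of the subpaths of $H$ that join
  consecutive components of $H_v$.

  (b) \emph{Condition (i) holds, but $H_u$ and $H_v$ are disjoint for
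    an edge $uv$.}  Then $u,v\notin H$.  If $H_u$ has inner vertices,
  replace them by $u$.  On the resulting hole, $v$ is adjacent to $u$
  and to $H_v$ but to neither neighbor of $u$, so we apply (a) to this
  hole instead.  Thus we may assume that $H_u$, and likewise $H_v$,
  has at most two vertices.  Let $Q=\{u,v\}$, and let $P_1,P_2$ be the
  two subpaths of $H$ that join $H_u$ to $H_v$.

  Let $P_i$ have $n_i$ inner vertices, where $n_1\le n_2$, and let
  $k\le2$ be the number of common ends of $P_1$ and $P_2$.  The path
  $P_1$ has at most half of the edges of $H$, so it is induced, and
  $P_1\cup Q$ is a hole.  An inner vertex of $P_2$ can be adjacent to
  this hole only at a common end.  Hence we find a $C^*$ unless
  $n_2\le k$.  In case (a) we have $n_1\ge1$.  In case (b) we have
  $n_1+n_2\ge k$, since $H$ has $n_1+n_2+4-k$ vertices.  The table
  lists all remaining possibilities, with the obstruction induced by
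  $P_1\cup P_2\cup Q$.
  \begin{center}
    \begin{tabular}{c|l|l}
      $(k,n_1,n_2)$ & case (a) & case (b)\\ \hline
      $(0,0,0)$ & & $\overline{C_6}$\\
      $(1,0,1)$ & & FIS-1\\
      $(1,1,1)$ & FIS-1 or domino & net, after deleting the common end\\
      $(2,0,2)$ & & domino\\
      $(2,1,1)$ & $K_{2,3}$ & twin-$C_5$\\
      $(2,1,2)$ & twin-$C_5$ & FIS-2\\
      $(2,2,2)$ & FIS-2 & long claw, after deleting a common end
    \end{tabular}
  \end{center}
  In the third row, case (a) gives FIS-1 if the two unshared ends are
  adjacent, and the domino otherwise.
\end{proof}

From now on (i) and (ii) are assumed.  A \emph{run} of a vertex $v$ is
a maximal set of consecutive integers $i$ with $h_i\in N[v]$.  By (i),
a run has fewer than $\ell$ elements, and the runs of $v$ are the
translates of any one of them by the multiples of $\ell$.

\begin{definition}
  The graph $\tG$ has a vertex $x=(v,I)$, called a \emph{copy} of $v$,
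  for each vertex $v$ of $G$ and each run $I$ of $v$.  We write
  $\phi(x)=v$, $I_x=I$, and $\first{x}=\min I$.  Two vertices $x,y$
  are adjacent if $\phi(x)\sim\phi(y)$ and $I_x\cap I_y\neq\emptyset$.
  The \emph{shift} $\sigma$ is the automorphism
  $(v,I)\mapsto(v,I+\ell)$ of $\tG$.  The \emph{window} $W$ is the
  subgraph induced by the vertices whose runs meet $[-\ell,2\ell]$.
\end{definition}

The window has at most four copies of each vertex, so it can be built
in $O(n+m)$ time.  Let $g_i=(h_i,\{i-1,i,i+1\})$.  Since runs are
maximal,
\begin{equation}\label{eq:spine}
  x\in N[g_i]\iff i\in I_x .
\end{equation}
In particular, $\cdots g_{-1}g_0g_1\cdots$ is an induced path.  By
(ii),
\begin{equation}\label{eq:lift}
  \phi(y)\in N[\phi(x)]\iff y\in N[\sigma^kx]\text{ for some integer }k.
\end{equation}
We call $x,y$ a \emph{bad pair} if $y\in N[\sigma^kx]$ for some
$k\ne0$.  Exchanging $x$ and $y$ replaces $k$ by $-k$.  By
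\eqref{eq:lift}, an induced subgraph of $\tG$ without bad pairs is
mapped by $\phi$ isomorphically onto an induced subgraph of $G$.  A
bad pair is \emph{close} if its vertices are joined by a path of
length at most two; such a path is supplied whenever we use one.

\begin{lemma}\label{lem:close}
  A close bad pair yields a wheel in $G$ in $O(n+m)$ time.
\end{lemma}
\begin{proof}
  We have a walk of length at most three from some $x$ to $\sigma^kx$,
  where $k\ne0$.  Its image in $G$ is a closed walk, whose vertices
  form a clique $Q$ of size at most three.  Consecutive runs along the
  walk intersect, and the last is the first moved by $k\ell$.  Hence
  every edge of $H$ lies in $H_v$ for some $v\in Q$.  Shrink $Q$ to a
  minimal set with this property, and pick $w\in Q$.

  Let $A$ be the union of the paths $H_v$ with $v\in Q\setminus\{w\}$.
  It has an edge by (i), it is connected by (ii), and it misses an
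  edge of $H$ by minimality.  So $A$ is a path with distinct ends
  $a,b$.  The other $a$--$b$ path $R$ of $H$ is a subpath of $H_w$,
  and is therefore induced.  No $v\in Q\setminus\{w\}$ lies on $R$,
  because a vertex $v$ of $H$ is an inner vertex of $H_v$.  If
  $a,b\in H_u$ for some $u\in Q\setminus\{w\}$, then $R$ is not a
  single edge, as that edge would lie in $H_u$; so $R\cup\{u\}$ is a
  hole.  Otherwise $Q\setminus\{w\}=\{u,v\}$ with
  $a\in H_u\setminus H_v$ and $b\in H_v\setminus H_u$, and
  $R\cup\{u,v\}$ is a hole.  Either hole lies in $N[w]$, so it forms a
  wheel with $w$.
\end{proof}

An interval model of $W$ need not be periodic.  We make a periodic one
by repeating the order of its left endpoints over one period.

\begin{theorem}\label{thm:model}
  An interval model of $W$ yields, in $O(n+m)$ time, a normal and
  Helly circular-arc model of $G$ or a wheel in $G$.
\end{theorem}
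\begin{proof}
  Let $[\lp{x},\rp{x}]$ be the interval of $x$.  After a reflection,
  the induced path $g_{-\ell-1}\cdots g_{2\ell+1}$ of $W$ runs from
  left to right.  We claim that
  \begin{equation}\label{eq:first}
    -\ell\le\first{x}<\first{y}\le2\ell
    \quad\Longrightarrow\quad \lp{x}<\lp{y}.
  \end{equation}
  Let $i=\first{x}$ and $j=\first{y}$.  By \eqref{eq:spine}, the set
  $\{g_{i+1},\dots,g_j,y\}$ is connected and avoids $N[g_{i-1}]$, so
  its intervals lie to the right of that of $g_{i-1}$.  The interval
  of $g_i$ meets those of $g_{i-1}$ and $x$ but not that of $y$.  Thus
  $\lp{x}\le\rp{g_i}<\lp{y}$.

  For each integer $j$, let $B_j=\{x: j\ell\le\first{x}<(j+1)\ell\}$.
  Each of these \emph{blocks} has exactly one copy of every vertex of
  $G$, and adjacent vertices lie in equal or consecutive blocks.
  Number the vertices of $B_0$ by $p(x)=1,\dots,n$ in the order of
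  their left endpoints, and put $p(\sigma^jx)=p(x)+jn$.  This
  numbering of $\tG$ is an \emph{interval ordering}, that is,
  \begin{equation}\label{eq:order}
    p(x)<p(y)<p(z)\text{ and }x\sim z\quad\Longrightarrow\quad x\sim y.
  \end{equation}
  Indeed, after a shift we may assume that $y\in B_0$.  Then
  $x\in B_{-1}\cup B_0$ and $z\in B_0\cup B_1$.  Now \eqref{eq:first}
  and the numbering of $B_0$ give $\lp{x}\le\lp{y}\le\lp{z}$, and
  $x\sim z$ gives $\lp{z}\le\rp{x}$.  So $x\sim y$.

  Let $q(x)=\max\{p(y):y\in N[x]\}$.  By \eqref{eq:order}, the
  intervals $J_x=[p(x),q(x)+\frac12]$ form an interval model of $\tG$.
  The interval $J_{\sigma x}=J_x+n$ is disjoint from $J_x$.  So on the
  circle $\mathbb R/n\mathbb Z$ all copies of a vertex give one and
  the same arc.  By \eqref{eq:lift}, these arcs form a model of $G$.

  It remains to test whether three arcs suffice to cover the circle.
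  Let $f(x)$ be a vertex $y$ that maximizes $q(y)$ subject to
  $p(y)\le q(x)$; note that $f(x)\in N[x]$.  By periodicity, one sweep
  through $B_{-1}\cup B_0$ determines $f$.  Since $f$ extends an arc
  as far as possible, a cover by at most three arcs exists only if
  $J_x\cup J_{f(x)}\cup J_{f(f(x))}$ contains $p(x)+n=p(\sigma x)$ for
  some $x\in B_0$.  In that case $f(x)$ or $f(f(x))$ lies in
  $N[\sigma x]$ and forms a close bad pair with $x$, and we use
  Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  The algorithm stops as soon as it has a model of $G$ or an
  obstruction in $G$.
  \begin{enumerate}
  \item Apply Theorem~\ref{thm:interval} to $G$.  This gives an
    interval model, an LB graph, or a hole $H$.
  \item Apply Lemma~\ref{lem:paths} to $H$, and build $W$.
  \item Apply Theorem~\ref{thm:interval} to $W$.  If $W$ is an
    interval graph, use Theorem~\ref{thm:model}; otherwise use
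    Theorem~\ref{thm:negative}.
  \end{enumerate}
  Each step takes $O(n+m)$ time.
\end{proof}

\section{Proof of Theorem~\ref{thm:negative}}

We need one observation on holes and one on LB graphs.

\begin{lemma}\label{lem:hole}
  For every hole $C$ of $\tG$, the set $C\cup\{g_{j-1}\}$ contains a
  hole that lies in $N[g_j]$, where $j=\max_{x\in C}\first{x}$.
  Consequently, if $W$ is chordal, then so is $\tG$.
\end{lemma}
\begin{proof}
  Let $P$ be a component of the subgraph of $C$ induced by the
  vertices $x$ with $\first{x}=j$.  By \eqref{eq:spine}, $P$ lies in
  $N[g_j]$ and avoids $N[g_{j-1}]$.  If a vertex of $C\setminus P$ has
  a neighbor in $P$, then its run starts before $j$ and reaches $j$,
  so the vertex lies in $N[g_{j-1}]\cap N[g_j]$.  Thus, if
  $C\subseteq N[P]$, then $C\subseteq N[g_j]$.  Otherwise $P$ is a
  path whose two neighbors $y,z$ on $C$ are distinct and nonadjacent,
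  and $P\cup\{y,z,g_{j-1}\}$ is a hole in $N[g_j]$.  The last
  assertion holds because a power of $\sigma$ moves $N[g_j]$ into $W$.
\end{proof}

\begin{proposition}\label{prop:lb}
  Let $x,y$ be at distance at least three in an LB graph $F$.  In
  linear time we can find vertices $c$ and $t$ of $F$, possibly equal,
  such that
  \begin{enumerate}
  \item[(a)] every vertex of $F$ is within distance two of $c$;
  \item[(b)] some $x$--$y$ path of $F$ avoids $N[t]$; and
  \item[(c)] each of $x,y$ is joined to $t$ by an induced path of $F$
    that contains $c$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We use the labels from the introduction.  (They are easily
  recovered: either $F$ has bounded size, or its vertices of degree at
  least five are $c$ in a \dag\ and $a,a'$ in a \ddag.)  The vertex
  labeled $c$ satisfies (a).  A net can be labeled so that both $x$
  and $y$ lie on $b_0\cdots b_3$.  Up to symmetry, the possibilities
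  for $\{x,y\}$ are then as follows.
  \begin{center}\small
    \begin{tabular}{l|l|l|l|l}
      $F$ & $\{x,y\}$ & $t$ & path for (b) & paths for (c)\\ \hline
      long claw & on two different legs & leaf of third leg
        & in the two legs & shortest\\
      whipping top & $\{s,b_0\}$ & $b_4$
        & $sb_2b_1b_0$ & $tcb_2s$, $tcb_0$\\
      \dag & on $b_0\cdots b_{d+1}$ & $s$
        & in $b_0\cdots b_{d+1}$ & shortest\\
      \dag, $d\ge3$ & $\{s,b_0\}$ & $b_{d+1}$
        & $scb_1b_0$ & $tb_dcs$, $tb_dcb_1b_0$\\
      \ddag & $\{b_0,b_{d+1}\}$ & $c$
        & $b_0\cdots b_{d+1}$ & shortest
    \end{tabular}
  \end{center}
  In the rows marked ``shortest,'' every path from $t$ to $x$ or $y$
  contains $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
  By \eqref{eq:lift}, the two vertices of a bad pair have equal or
  adjacent images.  So one scan of the vertices and edges of $G$ lists
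  the bad pairs in any set that has a bounded number of copies of each
  vertex.  Whenever we meet a close bad pair, we finish by
  Lemma~\ref{lem:close}.  Apply Theorem~\ref{thm:interval} to $W$.

  Suppose that we get a hole.  Lemma~\ref{lem:hole} turns it into a
  wheel in $\tG$ with hub $g_j$.  Any bad pair in this wheel is close.
  If there is none, then its image is a wheel in $G$.

  Otherwise $W$ is chordal, hence so is $\tG$, and we get an LB graph
  $F$ in $W$.  If $F$ has no bad pair, we return $\phi(F)$.  So let
  $x,y\in F$ satisfy
  \[
    y\in N[\sigma^kx],\qquad k\ne0.
  \]
  We may assume that $x$ and $y$ are at distance at least three in
  $F$.  Take $c$ and $t$ from Proposition~\ref{prop:lb}, and let $P$
  be a shortest $x$--$y$ path in $F\setminus N[t]$.  By (a), we may
  also assume that $c$ forms a bad pair with no vertex of $F$.

  Let $P'$ be a shortest subpath of $P$ whose ends $x',y'$ form a bad
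  pair.  It contains no other bad pair, and we may assume that it has
  at least four vertices.  We have $\phi(x')\ne\phi(y')$, since
  otherwise $x'$ would form a bad pair with the neighbor of $y'$ on
  $P'$.  By \eqref{eq:lift}, then, $\phi(P')$ is a hole of $G$.  We
  return this hole and $\phi(t)$.  All of this takes $O(n+m)$ time,
  and it remains to show that the output is a $C^*$.

  Suppose not.  By \eqref{eq:lift}, we have $t\in N[\sigma^iz]$ for
  some $z\in P'$ and some integer $i$.  Here $i\ne0$, because $P$
  avoids $N[t]$.  Exchanging $x$ and $y$ if necessary, we may assume
  that $i+k\ne0$.  Let
  \[
    U=\sigma^iF\,\cup\,\sigma^{i+k}F\,\cup\,\sigma^kF .
  \]
  Both $F\cup\sigma^kF$ and $F\cup\sigma^iF$ are connected.  Applying
  $\sigma^i$ to the first and $\sigma^k$ to the second shows that $U$
  is connected.  We have $t,y\in N[U]$.  On the other hand,
  $c\notin N[U]$, since $i$, $i+k$, and $k$ are nonzero and $c$ is in
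  no bad pair of $F$.

  By (c), some induced $t$--$y$ path contains $c$.  Let $Z$ be its
  maximal subpath that contains $c$ and avoids $N[U]$.  The two
  vertices $z_1,z_2$ next to $Z$ on the path are nonadjacent and lie
  in $N[U]\setminus U$.  Together with $Z$, a shortest $z_1$--$z_2$
  path with all inner vertices in $U$ forms a hole.  This contradicts
  the chordality of $\tG$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{aabkn}
Tara Abrishami, Sandra Albrechtsen, Nathan Bowler, Paul Knappe, and
Jana Katharina Nickel.
\newblock Locally interval graphs are circular-arc graphs.
\newblock arXiv:2512.19040, 2025.

\bibitem{akk}
Tara Abrishami, Paul Knappe, and Jonas Kobler.
\newblock Locally chordal graphs.
\newblock arXiv:2501.17320, 2025.

\bibitem{bdgs}
Flavia Bonomo, Guillermo Dur\'an, Luciano~N. Grippo, and Mart\'in~D. Safe.
\newblock Partial characterizations of circular-arc graphs.
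\newblock {\em Journal of Graph Theory}, 61(4):289--306, 2009.

\bibitem{bl}
Kellogg~S. Booth and George~S. Lueker.
\newblock Testing for the consecutive ones property, interval graphs,
and graph planarity using PQ-tree algorithms.
\newblock {\em Journal of Computer and System Sciences},
13(3):335--379, 1976.

\bibitem{cao}
Yixin Cao.
\newblock Linear recognition of almost interval graphs.
\newblock arXiv:1403.1515, 2014.

\bibitem{cgs}
Yixin Cao, Luciano~N. Grippo, and Mart\'in~D. Safe.
\newblock Forbidden induced subgraphs of normal Helly circular-arc
graphs: Characterization and detection.
\newblock {\em Discrete Applied Mathematics}, 216:67--83, 2017.
\newblock arXiv:1405.0329.

\bibitem{clw}
Yixin Cao, Peng Li, and Yaokun Wu.
\newblock Certifying interval graph recognition: Three LBFS sweeps
suffice.
\newblock arXiv:2612.09676, 2026.

\bibitem{gs}
Luciano~N. Grippo and Mart\'in~D. Safe.
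\newblock On circular-arc graphs having a model with no three arcs
covering the circle.
\newblock In {\em Anais do XLIV Simp\'osio Brasileiro de Pesquisa
  Operacional}, pages 4093--4104, 2012.
\newblock arXiv:1402.2641.

\bibitem{lb}
Cornelis~G. Lekkerkerker and J.~Ch. Boland.
\newblock Representation of a finite graph by a set of intervals on the
real line.
\newblock {\em Fundamenta Mathematicae}, 51:45--64, 1962.

\bibitem{lss}
Min~Chih Lin, Francisco~J. Soulignac, and Jayme~L. Szwarcfiter.
\newblock Normal Helly circular-arc graphs and its subclasses.
\newblock {\em Discrete Applied Mathematics}, 161(7--8):1037--1059, 2013.

\bibitem{lm}
Nathan Lindzey and Ross~M. McConnell.
\newblock Linear-time algorithms for finding Tucker submatrices and
Lekkerkerker--Boland subgraphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 30(1):43--69, 2016.

\bibitem{mckee}
Terry~A. McKee.
\newblock Restricted circular-arc graphs and clique cycles.
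\newblock {\em Discrete Mathematics}, 263(1--3):221--231, 2003.

\bibitem{rr}
G.~Ramalingam and C.~Pandu Rangan.
\newblock A unified approach to domination problems on interval graphs.
\newblock {\em Information Processing Letters}, 27(5):271--274, 1988.

\bibitem{ty}
Robert~E. Tarjan and Mihalis Yannakakis.
\newblock Simple linear-time algorithms to test chordality of graphs,
test acyclicity of hypergraphs, and selectively reduce acyclic
hypergraphs.
\newblock {\em SIAM Journal on Computing}, 13(3):566--579, 1984.
\newblock Addendum, 14(1):254--255, 1985.

\end{thebibliography}
\end{document}
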